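# Area-Decreasing Mean Curvature Flows and the Scalar Maximum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract**

M.-T. Wang proved that the mean curvature flow deforms the graph of an area-decreasing map into a surface to a totally geodesic submanifold, when both manifolds are flat or when the domain is a sphere of sufficiently large curvature. We give a short proof of these results from the Bochner formula, the scalar maximum principle and linear Schauder theory. The function that detects the area-decreasing condition also controls the gradient of every solution of the heat equation on the moving graph. This yields a Hölder estimate for the differential of the map, uniform in time. No blow-up argument, monotonicity formula, ε-regularity theorem, Bernstein theorem or Łojasiewicz–Simon inequality is needed.

# 1 Introduction

The mean curvature flow of a graph of codimension one can be treated with the scalar maximum principle and linear parabolic theory [3, 4]. In higher codimension, long-time existence has instead been obtained by analyzing possible singularities. The purpose of this article is to show that the classical tools suffice for area-decreasing maps into a surface.

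Let $\Sigma_1$ and $\Sigma_2$ be closed connected Riemannian manifolds of dimensions $n\ge2$ and $2$, and let $M=\Sigma_1\times\Sigma_2$. Denote by $\mathfrak S$ the bundle of those $n$-planes in $TM$ that are graphs of linear maps $T\Sigma_1\to T\Sigma_2$ whose singular values satisfy $\lambda_1\lambda_2<1$. We prove the two main theorems of Wang [18].

**Theorem A** *Suppose that $\Sigma_1$ and $\Sigma_2$ are flat. Let $\Sigma\subset M$ be a closed $n$-dimensional submanifold whose tangent planes belong to $\mathfrak S$. Then its mean curvature flow $\Sigma_t$ is smooth for all $t\ge0$, has all its tangent planes in $\mathfrak S$, and converges smoothly to a totally geodesic submanifold.*

**Theorem B** *Suppose that $\Sigma_1=S^n(k_1)$ is the round sphere of curvature $k_1>0$ and that $\Sigma_2$ has constant curvature $k_2\le k_1$. Then the conclusions of Theorem A hold, and each component of $\Sigma_t$ converges to a slice $S^n(k_1)\times\{q\}$.*

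The hypothesis in [18] is $|k_2|\le k_1$. The lower bound on $k_2$ is known to be unnecessary [10, 1].

Wang preserves $\mathfrak S$ by applying Hamilton's maximum principle to a family of $n$-forms. For Theorem B he excludes singularities as in [17], by Huisken's monotonicity formula [6] and White's regularity theorem [19], and obtains convergence from Simon's theorem [13]. The extensions in [16, 10, 11, 15] also exclude singularities by blow-up. The closest work to ours is that of Assimos, Savas-Halilaj and Smoczyk [1]. They preserve $\mathfrak S$ with a single scalar function, and derive long-time existence from a mean curvature estimate and a Bernstein theorem for minimal graphs.

We use the square root $W$ of the same function, suitably normalized. With $L=\partial_t-\Delta$ and $A$ the second fundamental form, our model is the following pair of inequalities in a flat ambient space:

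$$LW\ge|A|^2W,\qquad L|\nabla u|\le|A|^2|\nabla u|\quad\text{whenever }Lu=0.$$

The usual next step would be to compare $|A|$ with $W$. This fails because $L|A|$ is in general bounded only by $\frac32|A|^3$; see [14]. For $|\nabla u|$, however, the coefficients match, and we use this twice. First, bounded solutions of $Lu=0$ satisfy an interior gradient estimate. Second, if $\Sigma_t$ is the graph of $f$, then $u=f-cx$ is a solution for every constant matrix $c$, so $W$ controls the distance from $Df$ to *any* matrix. Together these facts force the oscillation of $Df$ to decay on small cylinders, and Schauder theory gives all higher estimates.

The inequality for $W$ is due to Smoczyk, Tsui and Wang [14] for flat surfaces and to [1] in general. The expression for $W^2$ in terms of an energy density appears in [12]. We include a derivation from the Bochner formula. The new part of the proof is Section 4, together with the short convergence argument it permits. The cut-off argument there is a Bernstein estimate in the style of [4]. The use of finitely many auxiliary functions to reduce an oscillation goes back to Ladyzhenskaya and Ural'tseva [9], and related ideas for harmonic maps are due to Caffarelli [2] and Kendall [7].

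The topological application in [18] follows at once.

**Corollary** *A smooth map between the unit spheres $S^n$ and $S^2$, $n\ge2$, whose differential strictly decreases two-dimensional areas is deformed to a constant map by the mean curvature flow of its graph.*

# 2 Analysis of the sub-bundle

Let $\pi_1,\pi_2$ denote the projections of $M$, as well as their differentials. For an $n$-plane $P$ with orthonormal basis $e_1,\dots,e_n$, put

$$w(P)=1-\sum_i|\pi_2e_i|^2 .$$

Suppose $P$ is the graph of a linear map with singular values $\lambda_1,\lambda_2$. Set $s_i=\lambda_i^2/(1+\lambda_i^2)$ for $i=1,2$, and $s_i=0$ for $i>2$. The singular value decomposition gives orthonormal bases $\{a_i\}$ of $T\Sigma_1$ and $\{b_1,b_2\}$ of $T\Sigma_2$ such that

$$e_i=\sqrt{1-s_i}\,a_i+\sqrt{s_i}\,b_i,\qquad \nu_\alpha=-\sqrt{s_\alpha}\,a_\alpha+\sqrt{1-s_\alpha}\,b_\alpha\quad(\alpha=1,2)\tag{2.1}$$

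are orthonormal bases of $P$ and $P^\perp$. Here $e_i=a_i$ for $i>2$. Hence

$$w=1-s_1-s_2=\frac{1-\lambda_1^2\lambda_2^2}{(1+\lambda_1^2)(1+\lambda_2^2)}.\tag{2.2}$$

**Proposition 2.1** *A plane $P$ belongs to $\mathfrak S$ if and only if $w(P)>0$. If $w(P)\ge\delta^2>0$, then $1+\lambda_i^2\le\delta^{-2}$.*

*Proof.* A plane that is not a graph contains a unit vector tangent to $\Sigma_2$, so $w\le0$. For graphs, use (2.2). □

It suffices to prove the theorems for graphs. Indeed, we may take $\Sigma$ connected, and then $\pi_1:\Sigma\to\Sigma_1$ is a finite covering. Replace $\Sigma_1$ by this cover, with the pulled-back metric. Then $\Sigma$ lifts to the graph of a map $f_0$, and the flow of this graph projects to the flow of the immersion $\Sigma\to M$. In Theorem B the covering is trivial.

From now on, $\Sigma_1$ and $\Sigma_2$ have constant curvatures $k_1\ge0$ and $k_2\le k_1$. This covers both theorems.

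# 3 Evolution equation of gradients

Let $g=g_1+f^*g_2$ be the induced metric on the graph of $f$. The mean curvature vector $H$ is the normal part of $(0,g^{ij}(\operatorname{Hess}f)_{ij})$, where the Hessian is that of a map $(\Sigma_1,g_1)\to(\Sigma_2,g_2)$. Thus the mean curvature flow of graphs is, up to reparametrization, the strictly parabolic system

$$\partial_tf=g^{ij}(\operatorname{Hess}f)_{ij},\qquad f(\cdot,0)=f_0.\tag{3.1}$$

By standard short-time existence, (3.1) has a unique smooth solution on a maximal interval $[0,T)$.

Let $F$ be the parametrization of these graphs with $\partial_tF=H$. Write $\nabla$ and $\Delta$ for the operators of $g$, and put $L=\partial_t-\Delta$, with the time derivative taken in the parametrization $F$. The restriction of a function $\Phi$ on $M$ satisfies

$$L\Phi=-\sum_i\operatorname{Hess}^M\Phi(e_i,e_i).\tag{3.2}$$

Apply this to local coordinates $x^k$ on $\Sigma_1$. The chain rule then gives, for a function $u(x,t)$,

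$$Lu=u_t-g^{ij}\big(u_{ij}-\Gamma_{ij}^ku_k\big),\tag{3.3}$$

where $\Gamma^k_{ij}$ are the Christoffel symbols of the fixed metric $g_1$.

In an orthonormal frame, set

$$E_{ij}=\sum_k\langle A_{ik},A_{jk}\rangle,\qquad \bar R_{ij}=\sum_k\langle R^M(e_i,e_k)e_k,e_j\rangle .$$

The Gauss equation and $\partial_tg=-2\langle H,A\rangle$ give $\operatorname{Ric}+\frac12\partial_tg=\bar R-E$. Let $u$ be a time-dependent map from $\Sigma$ to a Riemannian manifold $N$, and write $u_i=du(e_i)$ and $Lu=\partial_tu-\operatorname{tr}\nabla du$. The Bochner formula becomes

$$\tfrac12L|du|^2=-|\nabla du|^2+\langle\nabla Lu,du\rangle+\sum_{i,j}(E_{ij}-\bar R_{ij})\langle u_i,u_j\rangle+\sum_{i,j}\langle R^N(u_i,u_j)u_j,u_i\rangle.\tag{3.4}$$

Both inequalities we need follow from this formula.

**Proposition 3.1** *Let $u$ take values in $\mathbb R^d$, let $\epsilon\ge0$, and put $y=(\epsilon^2+|\nabla u|^2)^{1/2}$. Where $y>0$,*

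$$Ly\le(|A|^2+C)\,y+|\nabla Lu|.\tag{3.5}$$

*The constant $C$ depends only on $M$, and is zero if $M$ is flat.*

*Proof.* We have $yLy=\frac12L|\nabla u|^2+|\nabla y|^2$ and $|\nabla y|\le|\nabla^2u|$. Also $E\le|A|^2g$, since $E$ is nonnegative with trace $|A|^2$. Now apply (3.4). □

**Proposition 3.2** *Where $w>0$, the function $W=\sqrt w$ satisfies*

$$LW\ge\Big(|A|^2+\frac{k_1}2(1-W^2)\Big)W,\qquad|\nabla W|\le\frac{|A|}{W}.\tag{3.6}$$

*Proof.* Take $u=\pi_2\circ F$. Then $w=1-|du|^2$, $\nabla du=\pi_2A$ and $Lu=0$. Use the frame (2.1) at a point, with $h_{\alpha ik}=\langle A_{ik},\nu_\alpha\rangle$. Formula (3.4) reads

$$\tfrac12Lw=\sum_{\alpha,i,k}(1-s_\alpha-s_i)h_{\alpha ik}^2+\mathcal R,\qquad\mathcal R=\sum_is_i\bar R_{ii}-2k_2s_1s_2 .$$

Here $\bar R_{ii}=\sum_{k\ne i}\big[k_1(1-s_i)(1-s_k)+k_2s_is_k\big]$. Put $s=s_1+s_2<1$. Discarding the nonnegative terms with $k>2$ and using $k_2\le k_1$, we get

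$$\mathcal R\ge k_1\big[s(1-s_1)(1-s_2)-s_1s_2(2-s)\big]=k_1w(s-2s_1s_2)\ge\frac{k_1}2w(1-w).$$

The last step uses $2s_1s_2\le s^2/2\le s/2$.

For $i\ne\alpha$, the coefficient $1-s_\alpha-s_i$ is at least $w$. Writing $p_k=h_{11k}$ and $q_k=h_{22k}$ for the remaining components, we obtain

$$\tfrac12Lw\ge w|A|^2+(s_2-s_1)\sum_k(p_k^2-q_k^2)+\mathcal R .$$

Let $\mu_\alpha=\sqrt{s_\alpha(1-s_\alpha)}\le\frac12$. Then $\nabla_kw=-2(\mu_1p_k+\mu_2q_k)$, which gives the bound for $|\nabla W|$. Since $w(s_2-s_1)=\mu_2^2-\mu_1^2$,

$$w(s_2-s_1)(p_k^2-q_k^2)+\tfrac14(\nabla_kw)^2=(\mu_2p_k+\mu_1q_k)^2\ge0 .$$

Therefore $W^3LW=\frac w2Lw+\frac14|\nabla w|^2\ge w^2|A|^2+w\mathcal R$, and (3.6) follows. □

Put $\delta=\min W(\cdot,0)>0$. By the maximum principle, $\min W$ does not decrease as long as $w>0$. By continuity,

$$\delta\le W\le1\quad\text{on }\Sigma_1\times[0,T).\tag{3.7}$$

By Proposition 2.1, the tangent planes stay in $\mathfrak S$ and $|df|\le\delta^{-1}\sqrt2$.

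# 4 Hölder estimate for the differential

Fix a smooth embedding $\Sigma_2\subset\mathbb R^d$, not necessarily isometric, and regard $f$ as $\mathbb R^d$-valued. Fix finitely many charts of $\Sigma_1$, each defined near the closed ball $\overline B_2\subset\mathbb R^n$, such that the balls $B_{1/2}$ cover $\Sigma_1$. We write $D$ for differentiation in these coordinates. Constants depend only on $\delta$, $M$ and these choices unless indicated otherwise. In particular, they are independent of $T$.

By (3.7), the operator (3.3) is uniformly parabolic with bounded coefficients, and $|\nabla u|$ is comparable to $|Du|$. We work on cylinders

$$Q_r=B_r(x_0)\times(t_0-r^2,t_0],\qquad x_0\in B_1,\quad r\le1,\quad r^2\le t_0<T.$$

Functions on $Q_r$ are assumed smooth in $Q_r$ and continuous on its closure. We begin with the usual barrier for continuity in time.

**Lemma 4.1** *If $|u|\le r$, $|Du|\le1$ and $|Lu|\le1/r$ on $Q_r$, then $\operatorname{osc}_{Q_\rho}u\le C\rho$ for $0<\rho\le r$.*

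*Proof.* Let $t_1=t_0-\rho^2$ and $\beta=\rho+\big(2|x-x_0|^2+C(t-t_1)\big)/\rho$. For large $C$ we have $L\beta\ge1/r$. Moreover $|u-u(x_0,t_1)|\le\beta$ on the parabolic boundary of $B_r(x_0)\times(t_1,t_0]$. The maximum principle extends this inequality to the interior. □

**Lemma 4.2** *If $L\varphi=0$ and $0\le\varphi\le1$ on $Q_r$, then*

$$|D\varphi|\le C/r\ \text{ on }Q_{r/2},\qquad\operatorname{osc}_{Q_{\kappa r}}\varphi\le C\kappa\ \text{ for }0<\kappa\le\tfrac12 .$$

*Proof.* Put $y=|\nabla\varphi|$ and $\psi=W-\frac\delta4(1+\varphi^2)\ge\frac\delta2$. Since $L\varphi^2=-2y^2$, (3.6) gives

$$L\psi\ge|A|^2\psi+\tfrac\delta4(|A|^2+y^2),\qquad|\nabla\psi|\le C(|A|+y).$$

Choose a cut-off function $0\le\zeta\le r$ that equals $r$ on $Q_{r/2}$, vanishes near the parabolic boundary of $Q_r$, and satisfies $|\nabla\zeta|\le C$ and $|L\zeta|\le C/r$. Let $K$ be the maximum of $\zeta y/\psi$. For the first assertion it suffices to bound $K$, so assume $K\ge1$.

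At a maximum point we have $\zeta y=K\psi$, $\zeta\nabla y=K\nabla\psi-y\nabla\zeta$, and $1/\zeta\le K/\zeta\le2y/\delta$. By (3.5),

$$\begin{aligned}L(\zeta y)&\le(|A|^2+C)\zeta y+yL\zeta-2\langle\nabla\zeta,\nabla y\rangle\\&\le K|A|^2\psi+\frac{Cy}\zeta+\frac{CK}\zeta|\nabla\psi|\ \le\ K|A|^2\psi+C(|A|^2+y^2).\end{aligned}$$

Hence $0\ge L(K\psi-\zeta y)\ge(K\delta/4-C)(|A|^2+y^2)$ there. Since $y>0$, this bounds $K$. For the second assertion, apply Lemma 4.1 to $r\varphi/C$ on $Q_{r/2}$. □

The restriction $r\le1$ served only to absorb the curvature term in (3.5) and the Christoffel symbols in $L\zeta$. For graphs over $\mathbb R^n$ in $\mathbb R^{n+2}$ both vanish, and the gradient estimate holds for every $r\le\sqrt{t_0}$. A Hölder bound for $\varphi$, which would suffice in the next proof, also follows from the Krylov–Safonov theorem [8]. We do not use that theorem.

**Proposition 4.3** *Let $\omega(r)$ be the diameter of $Df(\overline Q_r)$. There are constants $\sigma\in(0,\frac14]$ and $C_*$ such that, for every cylinder $Q_R$,*

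$$\omega(\sigma R)\le\max\{\tfrac12\omega(R),\,C_*R\}.$$

*Proof.* Write $\omega=\omega(R)$. We may assume $\omega\ge C_*R$, where $C_*$ will be chosen below.

For a matrix $c\in Df(\overline Q_R)$, put

$$u=f-cx,\qquad y_c=(R^2+|\nabla u|^2)^{1/2}.$$

The map $u$ is the restriction of a map defined on $B_2\times\Sigma_2$ whose derivatives up to order three are bounded. Differentiating (3.2) therefore gives $|\nabla Lu|\le C(1+|A|)$. By (3.5) and (3.7), there is a constant $\Lambda\ge1$ such that on $\overline Q_R$

$$Ly_c\le|A|^2y_c+C(1+|A|),\qquad\Lambda^{-1}|Df-c|\le\frac{y_c}W\le\Lambda\big(|Df-c|+R\big).\tag{4.1}$$

Let $\varepsilon=1/(16\Lambda^2)$, and require $C_*\ge1/\varepsilon$. Cover $Df(\overline Q_R)$ by open balls $U_1,\dots,U_N$ of radius $\varepsilon\omega$ with centers $c_j\in Df(\overline Q_R)$. The number $N$ can be chosen to depend only on $\varepsilon$, $n$ and $d$. Put

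$$z_j=y_{c_j}/W,\qquad m_j(r)=\max_{\overline Q_r}z_j .$$

Each $m_j$ is nonnegative and nondecreasing in $r$, and $m_j(R)\le2\Lambda\omega$.

*Claim. There are constants $\kappa\in(0,\frac14]$ and $\theta>0$ with the following property. If $r\le R$ and $\omega(r)\ge\omega/2$, then $m_j(\kappa r)\le m_j(r)-\theta\omega$ for some $j$.*

By (4.1), every $j$ satisfies $m_j(r)\ge\omega(r)/(2\Lambda)\ge\omega/(4\Lambda)$. On the other hand, $z_j\le2\Lambda\varepsilon\omega=\omega/(8\Lambda)$ wherever $Df\in U_j$. Thus

$$m_j(r)-z_j\ge\frac\omega{8\Lambda}\quad\text{at the points of }\overline Q_r\text{ where }Df\in U_j.\tag{4.2}$$

Let $\{\chi_j\}$ be a continuous partition of unity on $Df(\overline Q_R)$ subordinate to $\{U_j\}$. Solve the linear equation $L\varphi_j=0$ in $Q_r$, with $\varphi_j=\chi_j(Df)$ on the parabolic boundary. This is possible because $L$ has smooth coefficients on $\overline Q_r$ [5, Chapter 3]. The maximum principle gives $\varphi_j\ge0$ and $\sum_j\varphi_j=1$. Fix $j$ with $\varphi_j(x_0,t_0)\ge1/N$. By Lemma 4.2, $\varphi_j\ge1/(2N)$ on $Q_{\kappa r}$ for a constant $\kappa\le\frac14$.

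On $Q_r$, consider

$$v=(m_j(r)+R)\,W-y_{c_j}=W\,(m_j(r)+R-z_j)\ge\delta R .$$

By (3.6) and (4.1),

$$Lv\ge|A|^2v-C(1+|A|)\ge\delta R|A|^2-C(1+|A|)\ge-C_1/R .$$

Consequently

$$v+\frac{C_1}R(t-t_0+R^2)-\frac{\delta\omega}{8\Lambda}\varphi_j$$

is a supersolution. It is nonnegative on the parabolic boundary by (4.2), and hence throughout $Q_r$. Since $W\le1$, on $Q_{\kappa r}$ we obtain

$$m_j(r)+R-z_j\ge v\ge\frac{\delta\omega}{16\Lambda N}-C_1R .$$

The claim follows with $\theta=\delta/(32\Lambda N)$, provided $C_*\ge(C_1+1)/\theta$.

The sum $\sum_jm_j(r)$ is nonnegative and at most $2N\Lambda\omega$. By the claim, it drops by at least $\theta\omega$ when $r$ is replaced by $\kappa r$, as long as $\omega(r)\ge\omega/2$. Hence $\omega(\kappa^lR)<\omega/2$ for a fixed integer $l>2N\Lambda/\theta$. Take $\sigma=\kappa^l$. □

**Proposition 4.4** *We have $T=\infty$, and every derivative of $f$ is bounded on $\Sigma_1\times[1,\infty)$.*

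*Proof.* Fix $0<\tau<\min\{1,T\}$ and consider cylinders with $t_0\ge\tau$. Iterating Proposition 4.3 from $R=\sqrt\tau$ gives $\omega(\sigma^i\sqrt\tau)\le C2^{-i}$. Thus $\omega(r)\le C(\tau)r^\alpha$, where $\alpha\in(0,\frac12]$ is defined by $\sigma^\alpha=\frac12$. By (3.2), $Lf$ is bounded, so Lemma 4.1 gives $\operatorname{osc}_{Q_r}f\le C(\tau)r$. Therefore $f$ and $Df$ are uniformly parabolically Hölder continuous for $\tau\le t<T$.

By (3.2) and (3.3), each component of $f$ solves a scalar equation

$$u_t-g^{ij}u_{ij}=b,$$

in which $g^{ij}$ and $b$ are smooth functions of $(x,f,Df)$. We use the interior Schauder estimate [9, Chapter IV]. For such a uniformly parabolic equation, bounds for $\sup|u|$ and for the parabolic $C^{k+\alpha}$ norms of $g^{ij}$ and $b$ on a cylinder give a bound for the parabolic $C^{k+2+\alpha}$ norm of $u$ on the cylinder of half the radius.

Apply this successively with $k=0,1,2,\dots$. Every derivative of $f$ is then bounded on $\Sigma_1\times[\tau',T)$ for any $\tau'\in(\tau,T)$. If $T$ were finite, $f(\cdot,t)$ would converge smoothly as $t\to T$, and short-time existence would continue the solution beyond $T$. □

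# 5 Proof of the theorems

In both cases, (3.7) shows that $\mathfrak S$ is preserved, and Proposition 4.4 gives existence for all time. Only convergence remains. We write $f_t=f(\cdot,t)$.

**Theorem A (convergence)** *If $\Sigma_1$ and $\Sigma_2$ are flat, then $f_t$ converges smoothly to a map with totally geodesic graph.*

*Proof.* Lift the solution to maps $\tilde f_t:\mathbb R^n\to\mathbb R^2$. They are equivariant under a homomorphism $\varrho$ of deck groups, which is independent of $t$. By Bieberbach's theorem [20, Chapter 3], the translations in the deck group of a closed flat manifold form a lattice of finite index. Hence the deck translations $\gamma$ of $\mathbb R^n$ for which $\varrho(\gamma)$ is a translation also form a lattice. On this lattice, $\varrho$ is the restriction of a linear map $\ell:\mathbb R^n\to\mathbb R^2$.

The map $u=\tilde f-\ell$ is periodic, and $Lu=0$ by (3.2). For each component of $u$, the maximum does not increase in time and the minimum does not decrease. The Euclidean form of Lemma 4.2, with $r=\sqrt t$, gives

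$$|Du(\cdot,t)|\le Ct^{-1/2}\sup|u(\cdot,0)| .$$

By periodicity, the oscillation of $u(\cdot,t)$ tends to zero. The monotonicity of the extrema then shows that $u$ converges uniformly to a constant. By Proposition 4.4 the convergence is smooth. The limit of $f_t$ has an affine lift, so its graph is totally geodesic. □

**Theorem B (convergence)** *If $k_1>0$, then $f_t$ converges smoothly to a constant map.*

*Proof.* By (3.6) and (3.7),

$$L(1-W)\le-\tfrac12k_1\delta\,(1-W),$$

so $1-W\le e^{-k_1\delta t/2}$. Since $\delta^2|df|^2\le s_1+s_2=1-W^2$, the differential $df$ decays exponentially. Interpolation with the bounds of Proposition 4.4 shows that all spatial derivatives of $f$ of positive order decay exponentially. By (3.1), so does $\partial_tf$. Thus $f_t$ converges smoothly, and its limit has zero differential. □

For the Corollary, take $k_1=k_2=1$ in Theorem B. The maps $f_t$, $0\le t\le\infty$, form the required homotopy.

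# References

[1] R. Assimos, A. Savas-Halilaj and K. Smoczyk, *Graphical mean curvature flow with bounded bi-Ricci curvature*, arXiv:2201.05523.

[2] L. A. Caffarelli, *Regularity theorems for weak solutions of some nonlinear systems*, Comm. Pure Appl. Math. 35 (1982), 833–838.

[3] K. Ecker and G. Huisken, *Mean curvature evolution of entire graphs*, Ann. of Math. (2) 130 (1989), 453–471.

[4] K. Ecker and G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991), 547–569.

[5] A. Friedman, *Partial differential equations of parabolic type*, Prentice-Hall, 1964.

[6] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[7] W. S. Kendall, *Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence*, Proc. London Math. Soc. (3) 61 (1990), 371–406.

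[8] N. V. Krylov and M. V. Safonov, *A certain property of solutions of parabolic equations with measurable coefficients*, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161–175.

[9] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and quasilinear equations of parabolic type*, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

[10] K.-W. Lee and Y.-I. Lee, *Mean curvature flow of the graphs of maps between compact manifolds*, Trans. Amer. Math. Soc. 363 (2011), 5745–5759.

[11] A. Savas-Halilaj and K. Smoczyk, *Homotopy of area decreasing maps by mean curvature flow*, Adv. Math. 255 (2014), 455–473.

[12] A. Savas-Halilaj and K. Smoczyk, *Codimension two mean curvature flow of entire graphs*, arXiv:2403.10739.

[13] L. Simon, *Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems*, Ann. of Math. (2) 118 (1983), 525–571.

[14] K. Smoczyk, M.-P. Tsui and M.-T. Wang, *Curvature decay estimates of graphical mean curvature flow in higher codimensions*, arXiv:1401.4154.

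[15] C.-J. Tsai, M.-P. Tsui and M.-T. Wang, *A new monotone quantity in mean curvature flow implying sharp homotopic criteria*, arXiv:2301.09222.

[16] M.-P. Tsui and M.-T. Wang, *Mean curvature flows and isotopy of maps between spheres*, Comm. Pure Appl. Math. 57 (2004), 1110–1126.

[17] M.-T. Wang, *Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension*, Invent. Math. 148 (2002), 525–543.

[18] M.-T. Wang, *Subsets of Grassmannians preserved by mean curvature flows*, Comm. Anal. Geom. 13 (2005), 981–998; arXiv:math/0209201.

[19] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. (2) 161 (2005), 1487–1519.

[20] J. A. Wolf, *Spaces of constant curvature*, 6th ed., AMS Chelsea, 2011.
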